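# Echoes in nonlinear flows with noise and imperfect reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A density that is stirred and then unstirred fails to return if the backward flow differs from the forward one by an amount $\delta$, or if there is diffusion $D$. We determine the echo on the logarithmic time scale, as $\delta,D\to0$, for arbitrary smooth time-periodic incompressible flows on the two-dimensional torus. No uniform hyperbolicity or rate of mixing is assumed. The mismatch is fixed and deterministic. It must satisfy a transversality condition, which we prove for almost every smooth mismatch and for every nontrivial analytic mismatch without net flux. For $\sqrt D\ll\delta$, a chaotic component with Lyapunov exponent $\lambda$ loses its echo at time $\lambda^{-1}\ln(1/\delta)$. The returning density keeps its contrast until the later time $(2\lambda)^{-1}\ln(1/\delta\sqrt D)$, at which the fidelity rises again.

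## 1. Introduction

When a viscous flow is run backwards, dye that has been drawn out into filaments gathers again near its starting place. Two things limit this recovery: the dye diffuses, and the second flow is never the exact reverse of the first. Eckhardt (2003) calculated the effect of both for Gaussian densities in flows linearized around a trajectory. He pointed out that in chaotic flows this approximation survives only for a logarithmically short time. He also noted that his hyperbolic example is special, because its forward and backward flows have the same stable and unstable directions.

For a deterministic mismatch, the later theory rests on physical arguments and numerical evidence (reviewed by Gorin *et al* 2006). Benenti, Casati and Veble (2003) identified the time $\lambda^{-1}\ln(1/\delta)$ and the saturation value of the fidelity. Veble and Prosen (2004) derived decay laws for Anosov systems from the echo Hamiltonian. Rigorous work has concentrated on noise. It includes the randomly perturbed fidelity of Liverani, Marie and Vaienti (2007) and bounds on dissipation times (Fannjiang and Wołowski 2003, Fannjiang, Nonnenmacher and Wołowski 2004, Feng and Iyer 2019, Tao and Zworski 2023). The logarithmic upper bounds there use algebraic structure, uniform hyperbolicity or quantitative mixing. For general flows, Bruè, Colombo and Johansson (2025) bound the creation of small scales from above by Lyapunov exponents. Diffusion in reversed Stokes flows was studied by Aref and Jones (1989) and Sundararajan *et al* (2012).

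Here we treat mismatch and diffusion together in the full nonlinear flow, which may have islands and infinitely many chaotic components. Consider a spot that fills a fraction $\nu$ of one component, and let $\sqrt D\ll\delta$. We prove that its fidelity takes three successive values,

$$
1\ \xrightarrow{\ T_1\ }\ \nu\ \xrightarrow{\ T_2\ }\ \sqrt\nu,\qquad
T_1=\frac1\lambda\ln\frac1\delta,\qquad T_2=\frac1{2\lambda}\ln\frac1{\delta\sqrt D}. \tag{1}
$$

The first step turns the prediction of Benenti, Casati and Veble into a theorem. To my knowledge it has not been proved before for a fixed mismatch in general smooth flows, and the second step is new. The case of pure noise is the easier part of the argument and is included because the combined law needs it.

Section 2 collects estimates for trajectories and densities. Section 3 states the echo law and proves it, first without and then with diffusion, and verifies the transversality condition. Section 4 discusses scope and experimental consequences.

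## 2. Densities in nonlinear flows

### 2.1 Forward and backward evolution

We work on the unit torus and compute differences of nearby points in the plane. Norms and scalar products of functions are those of $L^2$, and $a\wedge b=a_1b_2-a_2b_1$. The fields $u(x,t)$ and $v(x,t)$ are divergence free, measurable and of period one in $t$, and smooth in $x$, with each spatial derivative bounded uniformly in $t$.

Let $S_\delta$ be the propagator over one period of

$$
\dot\rho=-(u+\delta v)\cdot\nabla\rho+D\Delta\rho .
$$

It is a contraction on $L^2$, and the time-reversed velocity field has the adjoint propagator. After $T$ periods forward with $u$ and $T$ periods backward with $u+\delta v$, the initial density $\rho_i$ has become

$$
\rho_e=E\rho_i,\qquad E=(S_\delta^*)^T S_0^T .
$$

Let $g$ be the *inverse* of the period map of $u+\delta v$, and let $f$ be this map for $\delta=0$. Both preserve area, and for $D=0$ we have $\rho_e=\rho_i\circ f^T\circ g^{-T}$. The monodromy matrices of $f^j$ and $g^j$ are denoted by $M_j(x)$ and $M_j^\delta(x)$. By Gronwall's inequality there is a constant $C_0$ such that the derivatives of orders one to three of $g^{\pm j}(x)$ in $(x,\delta)$ are bounded by $e^{C_0j}$ for $j\ge1$.

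All limits are taken as $T\to\infty$, with $\delta,D\ge0$ depending on $T$ so that

$$
-\frac1T\ln\delta\to\alpha,\qquad -\frac1T\ln\sqrt D\to\beta,\qquad 0<\alpha,\beta\le\infty . \tag{2}
$$

The dependence on $T$ is suppressed in the notation.

### 2.2 Chaotic components

We use the following results of Oseledets and Pesin (Pesin 1977, Ruelle 1979, Barreira and Pesin 2007). They hold for every smooth area-preserving diffeomorphism of the torus, on an invariant set of full area whose points we call regular.

**(P1)** The invariant limit $\lambda(x)=\lim_{j\to\pm\infty}|j|^{-1}\ln\|M_j(x)\|$ exists, and for each $\epsilon>0$

$$
\|M_{j-i}(f^ix)\|\le C(x,\epsilon)\,e^{\lambda(x)|j-i|+\epsilon\max(i,j)},\qquad i,j\ge0 .
$$

Where $\lambda>0$ there are measurable unit vectors $e^u,e^s$ spanning invariant lines, with $j^{-1}\ln|M_je^u|\to\lambda$ and $j^{-1}\ln|M_je^s|\to-\lambda$ as $j\to\pm\infty$.

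**(P2)** The set $\{\lambda>0\}$ is a countable disjoint union of *components* $\Lambda_a$ of positive area, which $f$ permutes in finite cycles. On $\Lambda_a$ the exponent is a constant $\lambda_a$, and the first power of $f$ that preserves $\Lambda_a$ is Bernoulli.

**(P3)** For $x\in\Lambda_a$, the points $x'$ with $\limsup_{j\to\infty} j^{-1}\ln|f^jx'-f^jx|<0$ form the stable curve $W^s(x)$, and on it this upper limit is at most $-\lambda_a$. Replacing $f$ by $f^{-1}$ gives $W^u(x)$. A measurable subset of $\Lambda_a$ that meets each stable curve in a countable set is null, by absolute continuity.

**(P4)** A measurable function on $\Lambda_a$ that, outside a null set, is constant along stable curves is constant almost everywhere. The same holds for unstable curves. (Such functions are measurable for the Pinsker algebra, which is trivial on $\Lambda_a$; see also Ledrappier and Young 1985, Theorem B.)

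For $0<\mu\le\infty$, let $Q_\mu$ be the orthogonal projection that replaces a function by its mean on each $\Lambda_a$ with $\lambda_a>\mu$, and leaves it unchanged elsewhere.

The mismatch enters through one function. For regular $x$ with $\lambda>0$, let a dot denote $\partial_\delta$ at $\delta=0$, and put

$$
b_j=M_j(x)e^s(x),\qquad \dot b_j=\dot M_j(x)e^s(x),\qquad
\theta_j=b_j\wedge\dot b_j,\qquad \theta(x)=\lim_{j\to\infty}\theta_j . \tag{3}
$$

To see that the limit exists, let $w_j=\partial_\delta g^j(x)|_{\delta=0}$. By (P1), $|w_j|\le Ce^{(\lambda+\epsilon)j}$. The chain rule gives

$$
\dot b_{j+1}=M_1(f^jx)\dot b_j+O\big((1+|w_j|)|b_j|\big).
$$

Since $\det M_1=1$, it follows that $\theta_{j+1}-\theta_j=O(e^{-(\lambda-3\epsilon)j})$.

The function $\theta$ is linear in $v$. It measures the first-order rotation of the stable direction. We call $v$ **transverse** if $\theta\ne0$ almost everywhere on $\{\lambda>0\}$.

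### 2.3 Separation of trajectories

A random point is *uniform* if its law is the area measure. We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le e^{o(T)}B$ outside an event whose probability tends to zero. The $o(T)$ is nonrandom and the same for all indices involved. We write $A\approx B$ if both $A\lesssim B$ and $B\lesssim A$. A statement holds *on an event* if its failure within that event has probability tending to zero.

**Lemma 1.** *Let $X,Y$ be uniform, with $X-Y\to0$ in probability on some event. On that event $\lambda(X)=\lambda(Y)$, and $F(X)-F(Y)\to0$ in probability for each fixed measurable $F$.*

*Proof.* By Lusin's theorem and (P2), there is a compact set of area arbitrarily close to one on which $F$ and $\lambda$ are continuous and $\lambda$ takes finitely many values. Both points lie in it with probability close to one. ∎

Pesin's estimates for $g$ need not be uniform in $\delta$. On the time scale (2) the following substitute suffices. Fix a unit vector $e$ that is parallel to $e^u$ only on a null set. All but countably many directions qualify.

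**Lemma 2.** *Let $y$ be uniform, $0\le k\le T$, $x=g^{-k}y$ and $\lambda=\lambda(y)$. Then $\lambda(x)=\lambda$ with probability tending to one, and on the event $\lambda>0$*

$$
\|M^\delta_{j-i}(g^ix)\|\lesssim e^{\lambda|j-i|}\quad(0\le i,j\le k),\qquad |M^\delta_{-k}(y)e|\approx e^{\lambda k}.
$$

*Proof.* Take $L=\lfloor\eta T\rfloor$ with $0<C_0\eta<\alpha$. Then $g^{-l}-f^{-l}\to0$ in $C^1$, uniformly for $l\le L$. The points $y_m=g^{-mL}y$, $0\le m\le k/L$, are uniform and bounded in number. Lemma 1, applied to $y_{m+1}$ and $f^{-L}y_m$, shows that all of them have exponent $\lambda$, and that $e^s(y_{m+1})-e^s(f^{-L}y_m)\to0$ in probability. The last, incomplete block gives $\lambda(x)=\lambda$ in the same way.

Next, $\|M^\delta_{-L}(y_m)\|\lesssim e^{\lambda L}$, and a $2\times2$ matrix of determinant one has the same norm as its inverse. Multiplying over blocks gives the upper bound, with an extra factor $e^{2C_0L}$ from the two incomplete blocks.

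For the lower bound, let $b=b^se^s+b^ue^u$ be a unit vector at $y_m$ with $1/|b^s|$ bounded in probability. This holds for $e$ at $y_0$. The angle between $e^s$ and $e^u$ at a uniform point is bounded below in probability, so

$$
M^\delta_{-L}b=b^sM_{-L}e^s+o(1).
$$

This vector has length $\approx e^{\lambda L}$ and direction $\pm e^s(y_{m+1})+o(1)$, so the hypothesis on $b$ holds again at $y_{m+1}$. The last, incomplete block costs at most a factor $e^{2C_0L}$. Since $\eta$ is arbitrarily small, both bounds follow. ∎

The next lemma controls the nonlinear terms.

**Lemma 3.** *Let $\lambda\ge0$, $c>0$, $N\le T$, and $\|A_{j-1}\cdots A_i\|\lesssim e^{\lambda(j-i)}$ for $0\le i\le j\le N$. Suppose that*

$$
y_{j+1}=A_j'y_j+p_j,\qquad \|A_j'-A_j\|\lesssim |y_j|+e^{-cT},
$$

*and that $Y=|y_0|+\sum_{j<N}e^{-\lambda j}|p_j|$ satisfies $Ye^{\lambda N}\lesssim e^{-cT}$. Then, for $i\le j\le N$,*

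$$
|y_j|\lesssim Ye^{\lambda j},\qquad
|y_j-A_{j-1}\cdots A_iy_i|\lesssim e^{\lambda j}\Big(Ye^{-cT}+\sum_{i\le l<j}e^{-\lambda l}|p_l|\Big).
$$

*Proof.* Suppose $|y_l|\le e^{-cT/2}$ for $l<j$, and put $\Delta=\max_{l<j}\|A'_l-A_l\|$. Expand $A'_{j-1}\cdots A'_i$ in the differences $A_l'-A_l$. The terms of degree $m$ contribute at most $e^{\lambda(j-i)+o(T)}(Te^{o(T)}\Delta)^m$, so

$$
\|A'_{j-1}\cdots A'_i-A_{j-1}\cdots A_i\|\lesssim \Delta\,e^{\lambda(j-i)} .
$$

Variation of constants gives $|y_j|\lesssim Ye^{\lambda j}\lesssim e^{-cT}$, so for large $T$ the supposition propagates to the next index. Hence $\Delta\lesssim e^{-cT}$ throughout. Variation of constants from time $i$ gives the second bound. ∎

By the mean value theorem, the difference of two trajectories of the same map obeys such a recursion with $p_j=0$. In particular, if $x$ is uniform with exponent $\lambda$, then

$$
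|x'-x|\,e^{\lambda N}\lesssim e^{-cT}\quad\Longrightarrow\quad f^Nx'-f^Nx\to0\ \text{ in probability}. \tag{4}
$$

### 2.4 Length scales

Let $K_r$ denote averaging over discs of radius $r$, and let $F$ be a sequence of uniformly bounded functions.

- $F$ is **$\gamma$-coarse** if $\sup_{|q|\le r}\|F(\cdot+q)-F\|\to0$ for $r=e^{-\gamma'T}$ and every $\gamma'>\gamma$.
- $F$ is **$\gamma$-fine**, with $\gamma>0$, if $\|K_rF\|\to0$ for $r=e^{-\gamma'T}$ and every $0<\gamma'<\gamma$.

A sequence with both properties varies on the scale $e^{-\gamma T}$. Fine sequences converge weakly to zero, since $K_r\psi\to\psi$ for every fixed $\psi$. We need two further observations.

**(S1)** If $F$ is $\gamma$-coarse and $X,Y$ are uniform with $|X-Y|\lesssim e^{-\gamma'T}$ for some $\gamma'>\gamma$, then $F(X)-F(Y)\to0$ in mean square. Indeed, for $r=e^{-\gamma''T}$ with $\gamma<\gamma''<\gamma'$, we may replace $F$ by $K_rF$, whose Lipschitz constant is $O(1/r)$.

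**(S2)** If $\|AF\|\to0$, where $A$ is an average of translations by at most $e^{-\gamma T}$, then $F$ is $\gamma$-fine. Indeed, $\|K_r(1-A)\|\le Ce^{-\gamma T}/r$.

**Proposition 1.** *Let $\phi$ be bounded and vanish outside $\{\lambda(x)=\lambda\}$, and let $k\le T$ with $k/T\to\sigma$. Then $\phi\circ f^k$ is $\lambda\sigma$-coarse. If $\phi$ is supported in one component, has mean zero, and $\sigma>0$, then $\phi\circ f^k$ is also $\lambda\sigma$-fine.*

*Proof.* Let $x$ be uniform and $|q|\le e^{-\gamma T}$ with $\gamma>\lambda\sigma$. By Lemma 1 we may assume $\lambda(x+q)=\lambda(x)$. If this value differs from $\lambda$, then $\phi\circ f^k$ vanishes at both points. Otherwise (4) and Lemma 1 show that its two values approach each other.

For the second claim we use Hopf's argument, in the form due to Coudène (2007). Let $r=e^{-\gamma T}$ with $0<\gamma<\lambda\sigma$. Then

$$
\|K_r(\phi\circ f^k)\|^2=\langle\phi,\psi\rangle,\qquad \psi=\big(K_r^2(\phi\circ f^k)\big)\circ f^{-k}.
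$$

The function $K_r^2(\phi\circ f^k)$ has Lipschitz constant $O(1/r)$. So by (P3), $\psi(x')-\psi(x)\to0$ whenever $x$ is in the component and $x'\in W^u(x)$.

By Mazur's lemma, any weak limit point of $\psi$ is an almost everywhere limit of convex combinations of later and later terms. It is therefore constant along unstable curves outside a null set. By (P4) it is constant on the component, and hence orthogonal to $\phi$. ∎

## 3. Echoes

### 3.1 Classical fidelity

We use the normalized overlap of Eckhardt (2003),

$$
\mathcal O=\frac{\langle\rho_i,\rho_e\rangle}{\|\rho_i\|\,\|\rho_e\|}.
$$

Its numerator and denominator turn out to have different thresholds,

$$
\mu_1=\min(\alpha,\beta),\qquad \mu_2=\min\Big(\beta,\frac{\alpha+\beta}2\Big).
$$

**Theorem 1.** *Assume (2), and that no $\lambda_a$ equals $\alpha$, $\beta$ or $(\alpha+\beta)/2$. If $\alpha<\beta$, assume also that $v$ is transverse. Then for every fixed $\rho_i\in L^2$,*

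$$
\rho_e\to Q_{\mu_1}\rho_i\ \text{ weakly},\qquad \|\rho_e\|\to\|Q_{\mu_2}\rho_i\| .
$$

*In particular, for every nonzero density $\rho_i\ge0$,*

$$
\mathcal O\to\frac{\|Q_{\mu_1}\rho_i\|^2}{\|\rho_i\|\,\|Q_{\mu_2}\rho_i\|}. \tag{5}
$$

If $\rho_i$ is the indicator of a fraction $\nu$ of a component, averaging over that component multiplies $\|\rho_i\|^2$ by $\nu$. For $\alpha<\beta$, equation (5) then gives (1). For $\alpha\ge\beta$ there is a single step, from $1$ to $\sqrt\nu$, at time $\lambda^{-1}\ln(1/\sqrt D)$.

The second theorem shows that transversality is a mild condition. Write $\nabla^\perp=(\partial_2,-\partial_1)$, and let $\Phi_t$ be the flow of $u$.

**Theorem 2.**

*(a) Let $u$ and $v$ be analytic in $x$, with holomorphic extensions to a fixed strip that are bounded uniformly in $t$. Let $v=\nabla^\perp\chi$ with a stream function $\chi$ that is periodic in $x$. Then $v$ is transverse unless*

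$$
H(x)=\int_0^1\chi(\Phi_tx,t)\,dt \tag{6}
$$

*is constant. In that case $g=f+O(\delta^2)$.*

*(b) For every smooth $u$ there are four fields $v_1,\dots,v_4$ such that, for every smooth $v$, the mismatch $v+\sum c_mv_m$ is transverse for Lebesgue almost every $c\in\mathbb R^4$.*

### 3.2 Echoes without diffusion

The main estimate gives the length scale of the density at every stage of the backward run.

**Proposition 2.** *Let $\phi$ be bounded and supported in a component with exponent $\lambda>\alpha$. Let $k\le T$ with $k/T\to\sigma$, and put*

$$
\Theta=\phi\circ f^T\circ g^{-k},\qquad
\gamma(\sigma)=\max\{\lambda(1-\sigma),\ \lambda(1+\sigma)-\alpha\}.
$$

*(a) $\Theta$ is $\gamma(\sigma)$-coarse.*

*(b) If $\phi$ has mean zero, $v$ is transverse and $\lambda\sigma>\alpha$, then $\Theta$ is also $\gamma(\sigma)$-fine.*

*Proof.* We compare four trajectories: those of two nearby points under each of the two maps. Set

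$$
c=\tfrac15\min(\alpha,\lambda-\alpha),\qquad J=\min\big(k,\lfloor3\alpha T/4\lambda\rfloor\big),
$$

so that $\delta e^{\lambda J}\lesssim e^{-cT}$. Let $y$ be uniform and $|q|\le r$, where $\ell=re^{\lambda k}\lesssim e^{-cT}$. Define

$$
x=g^{-k}y,\quad x'=g^{-k}(y+q),\quad \xi_j=g^jx'-g^jx,\quad \zeta_j=f^jx'-f^jx,\quad d_j=\zeta_j-\xi_j .
$$

By Lemmas 1 and 2, the exponents at $y$, $y+q$, $x$ and $x'$ agree with probability tending to one. If they differ from $\lambda$, then $\Theta(y)=\Theta(y+q)=0$. We therefore work on the event $\lambda(y)=\lambda$. The bounds below hold uniformly in $q$.

Lemmas 2 and 3, applied to $g^{-1}$, give

$$
|\xi_j|\lesssim\ell e^{-\lambda j}\quad(j\le k),\qquad \xi_0=M^\delta_{-k}(y)q+\tilde O(\ell e^{-cT}). \tag{7}
$$

Lemma 3 along the $f$-trajectory of $x$, with forcing $O(\delta)$, gives $|g^jx-f^jx|\lesssim\delta e^{\lambda j}$ for $j\le J$. Now write

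$$
d_{j+1}=\big[f(f^jx+\xi_j+d_j)-f(f^jx+\xi_j)\big]+p_j,
$$

$$
p_j=\big[f(f^jx+\xi_j)-f(f^jx)\big]-\big[g(g^jx+\xi_j)-g(g^jx)\big].
$$

The bracket in the first line equals $A_j'd_j$, with $\|A'_j-M_1(f^jx)\|\le C(|\xi_j|+|d_j|)$. In the forcing, the growth of $g^jx-f^jx$ is cancelled by the decay of $\xi_j$:

$$
|p_j|\le C\big(\delta+|g^jx-f^jx|\big)|\xi_j|\lesssim\delta\ell .
$$

Since $d_0=0$, Lemma 3 yields, for $j,I\le J$,

$$
|d_j|\lesssim\delta\ell e^{\lambda j},\qquad
|d_J-M_{J-I}(f^Ix)d_I|\lesssim\delta\ell e^{\lambda J}\big(e^{-cT}+e^{-\lambda I}\big). \tag{8}
$$

**Proof of (a).** Take $r=e^{-\gamma T}$ with $\gamma>\gamma(\sigma)$. Then $\ell\lesssim e^{-(\lambda-\alpha)T}$, as required. By (7) and (8),

$$
|\zeta_J|\,e^{\lambda(T-J)}\lesssim\ell e^{\lambda(T-2J)}+\delta\ell e^{\lambda T}.
$$

If $J=k$, the first term equals $re^{\lambda(T-k)}$. Otherwise it is dominated by the second term. In both cases the right side is $\lesssim e^{-(\gamma-\gamma(\sigma))T}$. Thus $\zeta_T\to0$ by (4), and Lemma 1 gives $\Theta(y+q)-\Theta(y)\to0$ in probability.

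**Proof of (b).** Here $J=\lfloor3\alpha T/4\lambda\rfloor$ and $\gamma(\sigma)=\lambda(1+\sigma)-\alpha$. Introduce two shorter times,

$$
L=\lfloor cT/2C_0\rfloor,\qquad I=\lfloor\lambda L/C_0\rfloor .
$$

Since $\lambda\le C_0$, we have $I\le L\le J$ and $C_0I\le\lambda L\le cT/2$. Fix $\kappa>0$ with $2\kappa<\lim\lambda I/T$, so that $\kappa<c/4$, and take $r=e^{-(\gamma(\sigma)-\kappa)T}$. Then

$$
\ell\approx e^{-(\lambda-\alpha-\kappa)T},\qquad \delta\ell\approx e^{-(\lambda-\kappa)T}.
$$

We follow the curve $x_t=g^{-k}(y+tre)$, $0\le t\le1$. From now on $e^s$, $e^u$ and $M_j$ are evaluated at $x=x_0$.

*Step 1: the curve starts out along $e^s$.* Put $\xi=rM^\delta_{-k}(y)e=\xi^se^s+\xi^ue^u$. Lemma 2 gives $|\xi|\approx\ell$ and $|M_L^\delta\xi|\lesssim\ell e^{-\lambda L}$. Also $\|M_L^\delta-M_L\|\lesssim\delta e^{C_0L}\lesssim e^{-\lambda L}$, so $|M_L\xi|\lesssim\ell e^{-\lambda L}$. Hence $|\xi^u|\lesssim\ell e^{-2\lambda L}$ and $|\xi^s|\approx\ell$. With $x'=x_t$, equation (7) becomes

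$$
\xi_0=t\xi^se^s+\tilde O(\ell e^{-2\lambda L}).
$$

*Step 2: the mismatch gives it a component along $e^u$.* Taylor expansion in $(x,\delta)$ gives

$$
d_I=-\delta\dot M_I\xi_0+O\big(e^{C_0I}\delta|\xi_0|(\delta+|\xi_0|)\big)=-t\delta\xi^s\dot b_I+\tilde O(\delta\ell).
$$

Write $\dot b_I=\vartheta M_Ie^u+\vartheta'M_Ie^s$. By (3), $\vartheta=\theta_I/(e^s\wedge e^u)$. Since $\theta_I\to\theta\neq0$ almost everywhere and $x$ is uniform, $|\vartheta|\approx1$. The crude bounds give $|\vartheta'|\lesssim e^{2C_0I}\le e^{cT}$.

Insert this in (8) and use $\zeta_J=d_J+\xi_J$. The term with $\vartheta'$ is $\tilde O(\delta\ell e^{cT-\lambda J})$, and $\xi_J=\tilde O(\delta\ell e^{\lambda J-\alpha T/2})$. These and all other errors are $\tilde O(\delta\ell e^{\lambda(J-I)})$. By the choice of $\kappa$ we obtain, uniformly in $t$,

$$
f^Jx_t-f^Jx=t\,\omega\,M_Je^u+\tilde O\big(e^{-\lambda(T-J)-\kappa T}\big). \tag{9}
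$$

Here $\omega=-\delta\xi^s\vartheta$ depends only on $y$, and $|\omega|\approx e^{-(\lambda-\kappa)T}$.

*Step 3: averaging along the curve is equivalent to averaging over discs.* Independently of $y$ and of each other, choose $t$ uniformly in $[0,1]$ and $z$ uniformly in the disc of radius $R=e^{-(\lambda-\kappa/2)T}$. Write $z=z^se^s+z^ue^u$.

By (7) and (8), the $f$-trajectory of $x_t$ stays within $\tilde O(e^{-cT})$ of that of $x$ up to time $J$. Moreover $Re^{\lambda J}\lesssim e^{-cT}$. Lemma 3 therefore gives

$$
f^J(x_t+z)-f^Jx_t=M_Jz+\tilde O(Re^{\lambda J-cT})
=z^uM_Je^u+\tilde O\big(e^{-\lambda(T-J)-\kappa T}\big). \tag{10}
$$

Set $t'=t+z^u/\omega$ modulo one, with $t'=t$ where $\omega$ is zero or undefined. Given $(y,z)$, the variable $t'$ is uniform in $[0,1]$. Hence $(y,t')$ has the same law as $(y,t)$, and $x_{t'}$ is a uniform point. Since $|z^u/\omega|\lesssim e^{-\kappa T/2}$, the reduction modulo one is inactive with probability tending to one. Equations (9) and (10) now give

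$$
|f^J(x_t+z)-f^Jx_{t'}|\lesssim e^{-\lambda(T-J)-\kappa T}.
$$

Put $F=\phi\circ f^T$. By (4) and Lemma 1, $F(x_t+z)-F(x_{t'})\to0$ in probability on the event $\lambda(y)=\lambda$. Off that event, Lemmas 1 and 2 show that both values vanish with probability tending to one. Taking conditional expectations given $y$, we find

$$
\int_0^1\Theta(y+tre)\,dt=\int_0^1(K_RF)(x_t)\,dt+o(1)\qquad\text{in }L^2(dy).
$$

The integral on the right has norm at most $\|K_RF\|$, which tends to zero by Proposition 1. By (S2), $\Theta$ is $(\gamma(\sigma)-\kappa)$-fine. Since $\kappa$ can be arbitrarily small, (b) follows. ∎

For $k=T$ the proposition says that the diffusion-free echo of $\phi$ varies on the scale $e^{-2\lambda T}/\delta$, up to factors $e^{o(T)}$.

### 3.3 Echoes with diffusion

Let $(S,h)$ be either $(S_0,f)$ or $(S_\delta^*,g^{-1})$. For $1\le l\le T$, the stochastic representation of the advection–diffusion equation reads $S^lF(x)=\mathbb E\,F(Gx)$. Here $G$ is the solution map of the equations of motion with additive noise $\sqrt{2D}\,dW$, and it preserves area for each realization. Since $\max_{t\le T}|W_t|\lesssim1$, Gronwall's inequality gives, after enlarging $C_0$,

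$$
\|G-h^l\|_{C^1}\lesssim e^{C_0l}\sqrt D,\qquad \|\nabla^2G\|_\infty\le e^{C_0l}. \tag{11}
$$

The first bound also holds for the pair $(S_\delta^*,f^{-1})$, with $\sqrt D+\delta$ in place of $\sqrt D$.

**Lemma 4.** *Let $(S,h,\mu)$ be $(S_0,f,\beta)$, $(S_\delta^*,g^{-1},\beta)$ or $(S_\delta^*,f^{-1},\mu_1)$, and let $k\le T$. Suppose there is $\gamma<\mu$ such that $F\circ h^j$ is $\gamma$-coarse for every sequence $0\le j\le k$. Then $\|S^kF-F\circ h^k\|\to0$.*

*Proof.* Split $k$ into a bounded number of blocks of length $l\le\eta T$, where $0<C_0\eta<\mu-\gamma$. Since $S$ is a contraction, telescoping reduces the claim to

$$
\|S^l(F\circ h^j)-F\circ h^{j+l}\|\to0
$$

for each block. This follows from (11) and (S1), applied to the uniform points $Gx$ and $h^lx$. ∎

**Lemma 5.** *Let $(S,h)$ be $(S_0,f)$ or $(S_\delta^*,g^{-1})$, let $\beta<\infty$, and let $L=\lfloor\eta T\rfloor\le T$ with $0<\eta\le\beta/6C_0$. If $F$ is $\beta$-coarse and $F\circ h^L$ is $\gamma$-fine for some $\gamma>\beta$, then $\|S^LF\|\to0$.*

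*Proof.* Over one period, a solution satisfies

$$
2D\int_0^1\|\nabla\rho\|^2dt\le\|\rho(0)\|^2,\qquad \frac d{dt}\|\nabla\rho\|^2\le C\|\nabla\rho\|^2 .
$$

Applied to the last period, these give $\|\nabla S^LF\|\le CD^{-1/2}\|F\|$. For $r=e^{-\gamma'T}$ with $\beta<\gamma'<\gamma$, it therefore suffices to show $\|K_rS^LF\|\to0$.

Let $x$ be uniform, let $z$ be independent and uniform in the disc of radius $r$, and put $x'=h^{-L}Gx$. Then $x'$ is uniform and $|x'-x|\lesssim e^{2C_0L}\sqrt D$. Since $Gx=h^Lx'$, Taylor expansion and (11) give

$$
|G(x+z)-h^L(x'+z)|\lesssim e^{3C_0L}\sqrt D\,r+e^{C_0L}r^2\lesssim e^{-3\beta T/2}.
$$

By (S1),

$$
K_rS^LF(x)=\mathbb E\big[K_r(F\circ h^L)(x')\,\big|\,x\big]+o(1)\qquad\text{in }L^2 .
$$

The conditional expectation has norm at most $\|K_r(F\circ h^L)\|$, which tends to zero. ∎

*Proof of Theorem 1.* The following bounded functions $\phi$ span a dense subspace of $L^2$: those supported in $\{\lambda=0\}$, the indicators of components, and those of mean zero supported in one component. We treat them in four cases. Coarseness can be checked along subsequences, so Propositions 1 and 2 supply the hypotheses of Lemma 4 even when $j/T$ does not converge.

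**(i) Complete recovery.** Let $\phi$ be supported where the exponent is a constant $\lambda<\mu_1$, possibly zero. Then $\phi\circ f^j$ is $\lambda$-coarse for all $j\le T$. Two applications of Lemma 4 give $\|S_0^T\phi-\phi\circ f^T\|\to0$ and then $E\phi\to\phi$ in norm. The same holds for the indicator of any component, because its iterates form a finite set and so are $0$-coarse.

In the remaining cases $\phi$ has mean zero and is supported in a component with exponent $\lambda>\mu_1$.

**(ii) $\lambda>\beta$.** Take $\eta>0$ small, $k=\lfloor(\beta/\lambda-\eta/2)T\rfloor$ and $L=\lfloor\eta T\rfloor$, so that $k+L\le T$. Lemma 4 gives $\|S_0^k\phi-\phi\circ f^k\|\to0$. Proposition 1 and Lemma 5 give $\|S_0^L(\phi\circ f^k)\|\to0$. All later propagators are contractions, so $\|E\phi\|\to0$.

**(iii) $\alpha<\lambda<(\alpha+\beta)/2$.** Now $\lambda<\beta$, so Lemma 4 replaces $S_0^T\phi$ by $\phi\circ f^T$. The function $\gamma(\sigma)$ is convex, with $\gamma(0)=\lambda<\beta$ and $\gamma(1)=2\lambda-\alpha<\beta$. Proposition 2(a) and Lemma 4 give

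$$
\|E\phi-\phi\circ f^T\circ g^{-T}\|\to0 .
$$

Thus $\|E\phi\|\to\|\phi\|$, while $E\phi\to0$ weakly by Proposition 2(b).

**(iv) $(\alpha+\beta)/2<\lambda<\beta$.** Again $S_0^T\phi$ may be replaced by $\phi\circ f^T$. The value $\sigma_*=(\alpha+\beta-\lambda)/\lambda$ lies in $(\alpha/\lambda,1)$. We have $\gamma(\sigma)<\beta$ for $\sigma<\sigma_*$ and $\gamma(\sigma)>\beta$ for $\sigma>\sigma_*$.

Take $\eta$ small, $k=\lfloor(\sigma_*-\eta/2)T\rfloor$ and $L=\lfloor\eta T\rfloor$. By Proposition 2(a) and Lemma 4, the first $k$ backward periods produce $\phi\circ f^T\circ g^{-k}$, up to an error that vanishes in norm. By Proposition 2(b) and Lemma 5, the next $L$ periods dissipate it. Hence $\|E\phi\|\to0$.

In every case $E\phi\to Q_{\mu_1}\phi$ weakly. Moreover, either $Q_{\mu_2}\phi=0$ and $\|E\phi\|\to0$, or $Q_{\mu_2}\phi=\phi$ and $\|E\phi\|\to\|\phi\|$. A contraction satisfies

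$$
\|E^*E\phi-\phi\|^2\le\|\phi\|^2-\|E\phi\|^2 ,
$$

so $E^*E\phi\to Q_{\mu_2}\phi$ in norm. Linearity and density extend both limits to all of $L^2$, and $\|E\rho_i\|^2=\langle\rho_i,E^*E\rho_i\rangle$ gives the theorem. ∎

### 3.4 Transverse mismatches

*Proof of Theorem 2(a).* The function (6) is the usual Melnikov potential. Variation of constants and area preservation give

$$
\partial_\delta g|_{\delta=0}=-(\nabla^\perp H)\circ f. \tag{12}
$$

This proves the statement about constant $H$. We now identify $\theta$ with the second derivative of a sum of values of $H$ along a stable curve.

*Step 1: parametrization of the stable curve.* We construct the standard linearizing parameter (compare Kalinin and Katok 2007), keeping track of analyticity and growth. Fix a regular $x$ with exponent $\lambda>0$, and put $\epsilon=\lambda/10$ and $x_j=f^jx$. The remainders

$$
N_j(z)=f(x_j+z)-f(x_j)-M_1(x_j)z
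$$

are holomorphic in a fixed complex ball. There $|N_j(z)|\le C|z|^2$ and $\|\nabla N_j(z)\|\le C|z|$. Consider the equations

$$
z_j=s\,b_j-\sum_{i\ge j}M_{i+1-j}(x_j)^{-1}N_i(z_i),\qquad j\ge j_0, \tag{13}
$$

in the norm $\|z\|_*=\sup_{j\ge j_0}e^{(\lambda-\epsilon)j}|z_j|$. Choose $B$ with $|b_j|\le Be^{-(\lambda-\epsilon)j}$ for all $j\geq0$.

By (P1), the sum in (13) is at most $C\|z\|_*^2e^{-(2\lambda-3\epsilon)j}$, and it obeys the corresponding Lipschitz bound. For complex $|s|\le s_0$, with $s_0\ge2$, the right side of (13) is therefore a contraction of the ball $\|z\|_*\le2Bs_0$ as soon as $s_0e^{-(\lambda-2\epsilon)j_0}$ is small. We can take $j_0=O(\ln s_0)$. The solution is holomorphic in $s$ and real for real $s$, and $x_j+z_j$ is a trajectory.

By uniqueness, $X(s)=f^{-j_0}(x_{j_0}+z_{j_0}(s))$ is independent of $s_0$ and $j_0$. It defines a real-analytic map $X:\mathbb R\to W^s(x)$ that depends measurably on $x$. With $X_j=f^j\circ X$, Cauchy's estimates give, locally uniformly in $s$,

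$$
X_j'(s)\to0,\qquad X_j''(s)=O\big(e^{-(2\lambda-3\epsilon)j}\big). \tag{14}
$$

The map $X$ is onto. Indeed, for $x'\in W^s(x)$ the sequence $z_j=f^jx'-x_j$ has finite norm by (P3). Adding the sum in (13) to it gives a decaying solution of the linearized equation, which must equal $sb_j$ for some real $s$. Uniqueness then gives $x'=X(s)$.

*Step 2: a formula for $\theta$.* The function

$$
\Sigma_x(s)=\sum_{i\ge1}\big[H(X_i(s))-H(x_i)\big]
$$

is real-analytic on $\mathbb R$, because its tail converges uniformly on complex discs. For real $|s|\le s_0$, the terms with $i<j_0$ contribute $O(j_0)$ and the tail contributes $O(1)$. Hence

$$
\Sigma_x(s)=O(\ln|s|)\qquad\text{as }|s|\to\infty . \tag{15}
$$

Let $w_j(s)=\partial_\delta g^j(X(s))|_{\delta=0}$. By (12),

$$
w_j=-\sum_{i=1}^jM_{j-i}(X_i)\,\nabla^\perp H(X_i).
$$

Monodromy matrices preserve the wedge product, so $X_j'\wedge w_j=\partial_s\sum_{i=1}^jH(X_i)$. Differentiating once more gives

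$$
\partial_s^2\sum_{i=1}^jH(X_i)=X_j'\wedge w_j'+X_j''\wedge w_j .
$$

Suppose $X(s)$ is regular with exponent $\lambda$. Then $|w_j|\le Ce^{(\lambda+\epsilon)j}$, so the last term tends to zero by (14). Also by (14), $X'(s)$ is parallel to $e^s(X(s))$. Comparison with (3) gives

$$
\Sigma_x''(s)=|X'(s)|^2\,\theta(X(s)). \tag{16}
$$

*Step 3: vanishing of $\theta$ forces $H$ to be constant.* Suppose that $\theta$ vanishes on a set $Z$ of regular points of $\Lambda_a$ with positive area. If $x\in Z$ and $\Sigma_x''\not\equiv0$, then (16) and analyticity show that $Z\cap W^s(x)$ is countable. By (P3), such $x$ form a null set. For the other $x\in Z$, the function $\Sigma_x$ is affine, and hence zero by (15). This means that

$$
\sum_{i\ge1}\big[H(f^ix')-H(f^ix)\big]=0\qquad\text{for all }x'\in W^s(x). \tag{17}
$$

Property (17) depends only on the stable curve. By (P4) it holds for almost every $x\in\Lambda_a$.

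Let $m$ be the period of $\Lambda_a$. Subtracting (17) for $f^mx$ from (17) for $x$ shows that $\sum_{i=1}^mH\circ f^i$ is constant along almost every stable curve of $\Lambda_a$. By (P4) this sum is constant on a set of positive area, and by analyticity it is constant everywhere. Comparing it with its composition with $f$ gives $H\circ f^m=H$. Since $f^m$ is ergodic on $\Lambda_a$, the function $H$ is constant there, and hence everywhere. ∎

*Proof of Theorem 2(b).* Let $V$ be a steady divergence-free field with flow $\Psi_\delta$. The mismatch

$$
v_V=(V\cdot\nabla)u-(u\cdot\nabla)V
$$

is an infinitesimal change of coordinates: it gives $g=\Psi_{-\delta}\circ f\circ\Psi_\delta+O(\delta^2)$ in $C^1$. At a regular point with $V(x)=0$, we therefore have

$$
\dot b_j=M_j\nabla V(x)e^s-\nabla V(f^jx)b_j,\qquad \theta(x)=e^s\wedge\nabla V(x)e^s .
$$

Let $v_1,\dots,v_4$ correspond to the fields $V(y)$ given by

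$$
(\sin2\pi y_2,0),\quad(\cos2\pi y_2,0),\quad(0,\sin2\pi y_1),\quad(0,\cos2\pi y_1).
$$

Their span contains $(\sin2\pi(y_2-x_2),0)$ and $(0,\sin2\pi(y_1-x_1))$. These give $\theta(x)=-2\pi(e_2^s)^2$ and $\theta(x)=2\pi(e_1^s)^2$, which cannot both vanish.

So at each regular $x$ with $\lambda>0$, the value $\theta(x)$ for $v+\sum c_mv_m$ is a nonconstant affine function of $c$. Its zero set is null, and Fubini's theorem completes the proof. ∎

## 4. Final remarks

The two steps in (1) have different causes. The forward run creates filaments of width $e^{-\lambda T}$. The backward flow has its stable directions rotated by an angle of order $\delta$, so it can undo the filaments only while they are wider than $\delta$. Beyond $T_1$ it produces new filaments, of width $e^{-2\lambda T}/\delta$. These spoil the overlap but carry the full norm. They reach the diffusive scale $\sqrt D$ at $T_2$, and their removal lowers the denominator of $\mathcal O$. The rise in fidelity is thus a loss of contrast, not a return of the spot. The time $T_2$ lies halfway between $T_1$ and the time at which diffusion alone would destroy the echo.

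For $D=0$, the proofs of Theorems 1 and 2(a) use only the family of maps $g$, with (12) as the definition of $H$. They therefore apply to any smooth, respectively analytic, family of area-preserving maps of the torus. Examples are the standard map and the perturbed cat maps with a changed kick strength.

Two such families show that the hypotheses are needed. If $g=\Psi_{-\delta}\circ f\circ\Psi_\delta$ with $V$ supported in a small disc, then $f^Tg^{-T}$ equals $\Psi_\delta$ outside a set of small area, for all $T$. Most of the echo then survives, so analyticity cannot be dropped from Theorem 2(a). If a linear cat map is perturbed by a translation, which has no periodic stream function, then $\theta=0$ and the echo is only translated.

The results do not require knowing whether the chaotic set of a given flow has positive area. Smooth flows for which it does exist (Katok 1979, Berger and Turaev 2019). Theorem 1 concerns fixed initial densities and logarithmic times. It does not resolve the transition windows, where the exponential decay laws of Eckhardt and of Veble and Prosen belong. It also does not cover the slower loss of echoes in regular regions, flows with walls, or higher dimensions.

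A concrete test is offered by the flow that alternates between $(A\sin2\pi x_2,0)$ and $(0,A\sin2\pi x_1)$ every half period, reversed with a relative amplitude error $\delta$. Here $v=u$, and

$$
H=\frac A{4\pi}\Big[\cos2\pi\big(x_1+\tfrac A2\sin2\pi x_2\big)-\cos2\pi x_2\Big]
$$

is not constant for any $A\ne0$. Theorem 1 therefore holds with no further assumption on the flow. Recording the overlap and the variance of the returning dye separately would distinguish $T_1$ from $T_2$. To leading order, a change of dye shifts only $T_2$, while a change in the amplitude error shifts $T_1$ twice as much as $T_2$.
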